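\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TCl}{T_{\mathrm{Cl}}}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Area of the exotic tori $T_{a,b,c}$]
{The exotic Lagrangian tori $T_{a,b,c}$ in $\CP^2$ have uniformly bounded area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
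We study Vianna's monotone Lagrangian tori $T_{a,b,c}\subset\CP^2$ as the Markov triple $(a,b,c)$ tends to infinity. We first prove that their area need not grow: every $T_{a,b,c}$ is Hamiltonian isotopic to a torus with less than four times the area of $\RP^2$. Hence a single area bound admits infinitely many Hamiltonian isotopy classes of monotone tori. We then prove that the complement of $T_{a,b,c}$ contains a Lagrangian $p$-pinwheel exactly when $p\in\{a,b,c\}$, and that the Weinstein width of $T_{a,b,c}$ tends to zero. These results answer the volume growth question of Lee, Oh and Vianna and prove the two conjectures stated alongside it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov triple is a solution in positive integers of
\[
a^2+b^2+c^2=3abc .
\]
To each such triple Vianna \cite{Vi16} attached a monotone Lagrangian torus $T_{a,b,c}\subset\CP^2$, well defined up to Hamiltonian isotopy, and he showed that different triples give different isotopy classes. Lee, Oh and Vianna \cite{LOV19} set out to understand these tori in the Fubini--Study metric, in the spirit of Oh's program on Hamiltonian volume minimization \cite{Oh90}. They showed that the tori need not become dense. They closed with problems about their volume, their intersections with $\RP^2$ and their Weinstein neighborhoods, and these problems are our subject.

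We scale the Fubini--Study metric so that a line has area $2\pi$. Then $\RP^2$ has area $4\pi$. For a Riemannian metric $g$ on $\CP^2$ put
\[
\mathcal A_g(a,b,c)=\inf\{\Area_g(L)\mid L\text{ is Hamiltonian isotopic to }T_{a,b,c}\}.
\]

\begin{ques}[cf. {\cite[Question 8.4]{LOV19}}]\label{q:growth}
How fast does $\mathcal A_g(a,b,c)$ grow? Is it at least of order $(abc)^{2/3}$?
\end{ques}

There are good reasons to expect growth. The boundary classes of the Maslov index $2$ discs on $T_{a,b,c}$ span a lattice triangle of area $\frac32abc$. Each mutation adds two copies of a Lagrangian disc to the torus, and in the usual construction these discs become larger and larger. Moreover, stronger Riemannian bounds, involving curvature, are known to leave only finitely many Hamiltonian isotopy classes \cite{Ch24}.

Our main theorem says that there is no growth at all. Let $\TCl$ be the Clifford torus. For $\{i,j,k\}=\{1,2,3\}$ consider the Lagrangian disc
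\begin{equation}\label{eq:standard}
\Delta_i=\{[z_1:z_2:z_3]\mid z_i=1,\ z_k=\bar z_j,\ |z_j|\le1\},
\end{equation}
whose boundary lies on $\TCl$.

\begin{thm}\label{thm:area}
For every Riemannian metric $g$ on $\CP^2$ and every Markov triple,
\[
\mathcal A_g(a,b,c)\le \Area_g(\TCl)+2\sum_{i=1}^3\Area_g(\Delta_i).
\]
For the Fubini--Study metric the right hand side is $\frac{8\pi^2}{3\sqrt3}+24\pi\bigl(1-\frac1{\sqrt3}\bigr)<47.1$.
\end{thm}

\begin{cor}\label{cor:area}
\begin{enumerate}
\item For each $n\ge2$, $\CP^n$ contains infinitely many pairwise non-Hamiltonian isotopic monotone Lagrangian tori of uniformly bounded volume.
\item Any two of Vianna's tori can be moved by Hamiltonian isotopies so that they meet transversally in at most $42$ points.
\end{enumerate}
\end{cor}

The authors of \cite{LOV19} proposed to bound the area from below by intersecting with $\RP^2$. This led them to conjecture that $T_{a,b,c}$ can be disjoined from $\RP^2$ only if the triple contains $2$. They pointed out that the Clifford torus cannot be disjoined from $\RP^2$ \cite{AA12}, while the Chekanov torus $T_{1,1,2}$ can \cite{Wu15}. We prove the conjecture in a more general form. Recall that $\RP^2$ is the case $p=2$ of a Lagrangian $(p,q)$-pinwheel, the skeleton of the rational homology ball $B_{p,q}$ \cite{ES18}.

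\begin{thm}\label{thm:pinwheel}
Let $p\ge2$. The complement of $T_{a,b,c}$ contains a Lagrangian $(p,q)$-pinwheel for some $q$ if and only if $p\in\{a,b,c\}$.
\end{thm}

\begin{cor}[Conjecture 8.3 of \cite{LOV19}]\label{cor:RP2}
A Hamiltonian diffeomorphism $\phi$ with $T_{a,b,c}\cap\phi(\RP^2)=\emptyset$ exists if and only if $2\in\{a,b,c\}$.
\end{cor}

Although their area can stay bounded, the tori must degenerate. We take the \emph{Weinstein width} $\mathfrak w(L)$ to be the supremum of all $w$ such that the inclusion of $L$ extends to a symplectic embedding of the cotangent disc bundle of radius $w$, for the metric induced on $L$ by the Fubini--Study metric. This is how we read \cite[Definition 8.5]{LOV19}.

\begin{thm}[Conjecture 8.6 of \cite{LOV19}]\label{thm:width}
There is a constant $C$ such that $\mathfrak w(L)\le C/b$ for every $L$ Hamiltonian isotopic to $T_{a,b,c}$, where $a\le b\le c$. In particular the width tends to zero as $a+b+c\to\infty$.
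\end{thm}

The proof of Theorem \ref{thm:area} is a construction, given in Section \ref{sec:area}. We first contract the three discs $\Delta_i$ to discs of tiny area, at the cost of adding two copies of each to the torus. We then freeze all of the torus except a part of tiny area, and show that every mutation in the Markov tree can be carried out without touching the frozen part. The difficulty is that a mutation creates bigons between the boundaries of the discs, and these must be removed before the next mutation. An inequality for Markov triples shows that they can always be removed inside the unfrozen part.

Mutation of a torus together with its discs is due to Shende--Treumann--Williams \cite{STW16} and Pascaleff--Tonkonog \cite{PT20}. The removal of bigons on a surface with boundary is the key step in the work of Casals and Gao \cite{CG24} on Lagrangian fillings, where it is controlled by quivers with potential. Our argument for it is direct and does not use their results.

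Theorem \ref{thm:pinwheel} is proved in Section \ref{sec:pinwheel}. As in \cite{Vi16,ES18}, we collapse the pinwheel to an orbifold point. We then turn holomorphic curves through many points near the torus into Laurent polynomials, count their monomials, and compare the result with the Riemann--Roch formula. Point constraints near a Lagrangian torus were used in \cite{CM18}, and the appearance of lattice polygons is familiar from \cite{HS06}. Theorem \ref{thm:width} is a short deduction, made in Section \ref{sec:width}, from the flux bounds of Shelukhin--Tonkonog--Vianna \cite{STV24}. Section \ref{sec:discussion} lists what we leave open.

\section{Review of almost toric seeds}\label{sec:review}

\subsection{Fibrations and thimbles}

We consider almost toric fibrations $\pi$ of $\CP^2$ obtained from the toric one by three nodal trades, nodal slides and Hamiltonian diffeomorphisms. The three eigenlines meet at one point, the center, and we assume that the fiber $L$ over it is regular. Let $\sigma_i$ be the segment from the center to the $i$-th node. The following facts are contained in \cite{Sy03} and \cite[Section 2]{Vi16}.

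\begin{enumerate}
\item[(F1)] The fibration has a \emph{type} $(a_1,a_2,a_3)$, which is a Markov triple indexed by the nodes, and $L$ is a copy of $T_{a_1,a_2,a_3}$. Sliding the $i$-th node across the center replaces $a_i$ by $3a_ja_k-a_i$.
\item[(F2)] The primitive directions $w_i$ of the $\sigma_i$ satisfy $\sum a_iw_i=0$ and $|w_j\wedge w_k|=3a_i$.
\item[(F3)] The primitive affine function $\mu_i$ vanishing on $\sigma_i$ generates a circle action near $\pi^{-1}(\sigma_i)$. The action is free except at the focus-focus point $o_i$. In suitable Darboux coordinates centered there, $\mu_i=\frac12(|z_1|^2-|z_2|^2)$ and the fibers are the level sets of $(\mu_i,\operatorname{Re}z_1z_2)$.
\end{enumerate}

\begin{defn}
Fix action-angle coordinates near $L$. The $i$-th \emph{thimble} is a smooth Lagrangian disc $D_i$ over $\sigma_i$ which meets each fiber in one orbit of the $i$-th circle action. We require that near $L$ it is half of the conormal bundle of the closed geodesic $\gamma_i=\del D_i\subset L$. A \emph{seed} is the central fiber of a fibration as above, together with a choice of three thimbles.
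\end{defn}

Each $\gamma_i$ can be translated freely in $L$ by changing $D_i$ near its boundary. By (F2),
\[
n_i:=\#(\gamma_j\cap\gamma_k)=3a_i ,
\]
and $D_j$, $D_k$ leave $L$ on opposite sides of $\{\mu_i=0\}$.

The torus $\TCl$ and the discs \eqref{eq:standard} form a seed of type $(1,1,1)$, for nodal trades supported near the three toric fixed points. The curves $\del\Delta_i$ meet in three points, and each of these lies on all three curves. In the Fubini--Study metric, $\TCl$ has area $8\pi^2/3\sqrt3$. Each $\Delta_i$ is a round cap of area $4\pi(1-1/\sqrt3)$ in a totally geodesic $\RP^2$.

\subsection{Holomorphic discs}

Let $L=T_{a,b,c}$ and let $H$ be the class of a line. We use the following result of Vianna \cite[Section 4]{Vi16}; see also \cite[Theorem B]{STV24}.

\begin{enumerate}
\item[(F4)] There are Maslov index $2$ classes $\beta_1,\beta_2,\beta_3\in H_2(\CP^2,L)$ with nonzero disc counts such that
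\[
a^2\beta_1+b^2\beta_2+c^2\beta_3=abc\,H .
\]
Their boundaries span a triangle in $H_1(L)$ with edges of lattice lengths $a$, $b$, $c$.
\end{enumerate}

The $\beta_i$ form a basis of $H_2(\CP^2,L;\Q)$. Since $L$ is monotone, each of them contains a holomorphic disc for every compatible almost complex structure.

\section{Upper bound for the area}\label{sec:area}

All areas in this section are measured with the given metric $g$.

\subsection{Marked seeds}

\begin{defn}\label{def:marked}
A \emph{marked seed} is a seed whose curves have no triple point, together with a compact set $Z\subset L$ disjoint from the curves. Its \emph{weight} is
\[
\Area(L\setminus Z)+\textstyle\sum_i\Area(D_i).
\]
Lift the curves to lines in the universal cover of $L$. At a crossing of a lift of $\gamma_j$ with a lift of $\gamma_k$, these two lines and the two neighboring lifts of $\gamma_i$ cut out two triangles. We call the marked seed \emph{$i$-admissible} if at every such crossing at least one of the two triangles misses the preimage of $Z$.
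\end{defn}

Let $A_g$ denote the right hand side of the inequality in Theorem \ref{thm:area}.

\begin{prop}\label{prop:start}
For every $\eta>0$ there is a marked seed of type $(1,1,1)$ which is $i$-admissible for $i=1,2,3$, has weight less than $\eta$, and satisfies $\Area(Z)\le A_g+\eta$.
\end{prop}

\begin{prop}\label{prop:step}
Let a $1$-admissible marked seed of type $(a_1,a_2,a_3)$ and weight $w$ be given, with $a_1\le\max(a_2,a_3)$. Then there is a marked seed of type $(3a_2a_3-a_1,a_2,a_3)$ with the same set $Z\subset\CP^2$ which is $2$-admissible and $3$-admissible and has weight at most $Cw$. The constant $C$ depends only on the type.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Every Markov triple is reached from $(1,1,1)$ by a sequence of mutations in which no entry is changed twice in a row, and the entry being changed never exceeds the maximum of the other two. Apply Proposition \ref{prop:step}, with permuted indices, along this sequence, starting from Proposition \ref{prop:start}. We get a copy of $T_{a,b,c}$ of area at most $A_g+\eta+C'\eta$, where $C'$ depends only on $(a,b,c)$. Now let $\eta\to0$.
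\end{proof}

\subsection{Fingers}\label{subsec:fingers}

Fix a seed and write $\mu=\mu_1$, $o=o_1$. We may assume that $\mu$ increases along $\sigma_2$ and decreases along $\sigma_3$. On $\{\mu\ge0\}$ the substitution
\[
z_1=\sqrt{2\mu+|\zeta|^2}\,e^{i\theta},\qquad z_2=\zeta e^{-i\theta}
\]
turns $\omega$ into $d\mu\wedge d\theta+\frac i2d\zeta\wedge d\bar\zeta$. So if we replace $o$ by the circle $\{\mu=\zeta=0\}$, this half space becomes a symplectic manifold with boundary on which the action is free. By the equivariant collar theorem, a neighborhood of $\pi^{-1}(\sigma_1)$ in it has the form
\begin{equation}\label{eq:chart}
\bigl([0,s_0]\times S^1\times A,\ d\mu\wedge d\theta+\omega_A\bigr).
\end{equation}
Here $A$ is an open annulus in the reduced space $\mu^{-1}(0)/S^1$, with smooth coordinate $\zeta$ near $o$.

Exchanging the roles of $z_1$ and $z_2$ gives a similar chart for $\{\mu\le0\}$ with the same $A$. We write $\theta^\pm$ for the two angle coordinates. The maps from these charts to $\CP^2$ are smooth embeddings away from $o$. Their first derivatives are bounded, except for the $\mu$-derivative, which is $O(|\mu|^{-1/2})$.

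The torus $L$ projects to a loop $\ell\subset A$, and $D_1$ projects to an arc from $\ell$ to $o$. Near this arc choose coordinates with
\[
\omega_A=du\wedge dv,\qquad \ell=\{u=0\},\qquad D_1/S^1=[0,1]\times\{0\},\qquad o=(1,0).
\]
We take the $u$-axis to be invariant under $\zeta\mapsto-\zeta$ near $o$. Then short segments of the axis on either side of $o$ lift to smooth Lagrangian discs.

On $\{\mu=0\}$ the difference $\theta^+-\theta^-$ is $\arg\zeta$ plus a smooth function. After changing $\theta^-$ by a smooth function on $A$, we may assume that this difference is locally constant on the $u$-axis minus $o$.

Fix a small $\eps>0$. Let $f\colon\R\to[-\eps,1+\eps]$ be an even compactly supported function with
\[
\textstyle\int f=0,\qquad f(0)=\max f=1\pm\eps,\qquad \int|f'|\le2+6\eps .
\]
Let $F$ be its compactly supported primitive. Let $\chi\colon\R\to[0,1]$ be a cutoff function supported in $(-1,1)$ and equal to $1$ near $0$. For small $\delta>0$, the Hamiltonian $\delta^2\chi(\mu/\delta)F(v/\delta^2)$ generates, up to sign, the map
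\begin{equation}\label{eq:Psi}
\Psi(\mu,\theta,u,v)=\bigl(\mu,\ \theta-\delta\chi'(\mu/\delta)F(v/\delta^2),\ u+\chi(\mu/\delta)f(v/\delta^2),\ v\bigr).
\end{equation}

Define $D_2'=\Psi(D_2)$ in the chart for $\mu\ge0$, and $D_3'=\Psi(D_3)$ in the chart for $\mu\le0$. Both charts give the same torus $L'=\Psi(L)$. It is the preimage of the loop $\ell'$ obtained from $\ell$ by pushing out the thin finger $u=f(v/\delta^2)$. Let $D_1'$ be the preimage of the segment of the $u$-axis between $1$ and $f(0)$.

We call the finger \emph{short} if $f(0)=1-\eps$ and \emph{long} if $f(0)=1+\eps$. A short finger stays away from $o$, and in that case we use a single product chart for both signs of $\mu$.

\begin{lem}\label{lem:finger}
We have $\Area(D_1')=O(\eps)$. As $\delta\to0$,
\[
\limsup\Area(L'\setminus L)\le2\Area(D_1)+O(\eps),\qquad \Area(D_j')\to\Area(D_j)\quad(j=2,3).
\]
For a short finger, $(L',D_1',D_2',D_3')$ is the image of the seed under a Hamiltonian diffeomorphism, and so it is again a seed.
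\end{lem}

\begin{proof}
The first estimate is clear. As $\delta\to0$ the finger collapses onto the $u$-axis. It runs twice over $[0,1]$ and has additional length $O(\eps)$, which gives the second estimate.

The disc $D_j$ changes only where $|\mu|\le\delta$ and $v=O(\delta^2)$. There it consists of finitely many smooth graphs over $(\mu,v)$. Parametrize their images by $s=\mu/\delta$ and $t=v/\delta^2$, which range over a fixed rectangle. By \eqref{eq:Psi}, the derivatives of $u$ are $O(1)$ and those of $\mu$, $\theta$, $v$ are $O(\delta)$. Hence the area element is $O(\delta+\delta|\delta s|^{-1/2})\,ds\,dt$, and the new pieces have area $O(\sqrt\delta)$.

For a short finger, multiply the Hamiltonian by a cutoff function of $u$ which equals $1$ near $[-\eps,1-\eps]$ and vanishes near $u=1$. It then extends to $\CP^2$, and its time one map still agrees with $\Psi$ on $L$, $D_2$ and $D_3$. Since $F(0)=0$, the flow preserves $\{\mu=v=0\}$, so it takes $D_1$ to $D_1'$.
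\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start}]
Start from $(\TCl,\Delta_1,\Delta_2,\Delta_3)$ and apply short fingers to the three thimbles in turn. By Lemma \ref{lem:finger} we obtain a seed with $\Area(L)\le A_g+\eta$ whose thimbles have arbitrarily small area. Let $Z$ be the complement in $L$ of a thin open neighborhood of the curves.

The curves still meet only in three triple points. Translate $\gamma_3$ very slightly. Each triple point opens into a small triangle disjoint from $Z$, and every crossing is a vertex of one of these triangles. So the marked seed is $i$-admissible for each $i$.
\end{proof}

\subsection{Comparison with a nodal slide}

From now on the finger is long. We call a closed curve on $L'$ \emph{graphical} if it is embedded and transverse to the orbits of the circle action.

We call an embedded Lagrangian disc with graphical boundary on $L'$ \emph{graphical} if it agrees with $D_2$ outside the collar \eqref{eq:chart}, and meets the collar in an annulus on which $\mu$ has no critical points. We use the same word for $D_3$ and the other collar. Graphical discs of the two kinds lie on opposite sides of $\{\mu=0\}$, so their interiors are disjoint from each other and from $L'\cup D_1'$.

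\begin{lem}\label{lem:slide}
There is a fibration $\pi'$ of type $(3a_2a_3-a_1,a_2,a_3)$ which has central fiber $L'$, the same first circle action, and first thimble $D_1'$. The discs $D_2'$ and $D_3'$ can be joined to thimbles of $\pi'$ through graphical discs.
\end{lem}

\begin{proof}
The orbit space of the circle action is a smooth $3$-manifold, with coordinates $(\mu,z_1z_2)$ near $o$, and $\pi$ descends to a submersion on it whose fibers are circles. Choose a $\mu$-preserving diffeomorphism $\Theta$ of the orbit space which is isotopic to the identity and compactly supported in the region covered by the collars. We require that it takes $\ell$ to $\ell'$, and that it takes a short transversal to the fibers in $\{\mu=0\}$, issuing from $\ell$ on the side opposite to $D_1$, to $D_1'/S^1$.

The fibers of $\pi'=\pi\circ\Theta^{-1}$ are circle bundles over loops in the reduced spaces, hence Lagrangian, and $o$ is again a focus-focus point. Thus $\pi'$ is obtained from $\pi$ by a nodal slide. Since $\int f=0$, the fiber $L'$ is central, and the node now lies on its other side. The type is given by (F1). We choose the action-angle coordinates so that $D_1'$ is a thimble.

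Let $\hat D_2$ be a second thimble of $\pi'$ which agrees with $D_2$ outside the collar. Both $D_2'$ and $\hat D_2$ meet each level $\mu=s$ of the collar in a curve which covers an essential embedded loop $\ell_s\subset A$, and for both we have $\ell_0=\ell'$.

An annulus $(s,\theta(s,t),\ell_s(t))$ is Lagrangian exactly when $\del_t\theta=-\omega_A(\del_s\ell_s,\del_t\ell_s)$. So a path of loops lifts to a Lagrangian annulus in the given homotopy class exactly when the area enclosed by $\ell_s$ is an affine function of $s$ with the appropriate slope. The lift is embedded, and it is unique up to a rotation depending on $s$.

By the theorems of Smale and Moser, the space of essential embedded loops in $A$ enclosing a given area is contractible. Therefore our two paths of loops are homotopic through such paths, relative to their ends. Lifting the homotopy joins $D_2'$ to $\hat D_2$. The argument for $D_3'$ is the same.
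\end{proof}

\subsection{Removal of bigons}

The curves $\del D_2'$ and $\del D_3'$ cross each other too often to be the boundaries of thimbles. The next lemma removes the extra crossings without entering $Z$, and shows that this can be done again after the next mutation. It is the main point of the proof.

A graphical curve can be written as $x=x(h)$, where $x\in\R/\Z$ is the coordinate along the orbits and $h$ is transverse to them. The graphs in a given homotopy class form an open convex set. Indeed, embeddedness says that certain differences $x(h+k)-x(h)$, $k\in\Z$, lie in open unit intervals determined by the homotopy class. Put $\gamma_1'=\del D_1'$.

\begin{lem}\label{lem:bigons}
Under the hypotheses of Proposition \ref{prop:step}, and for $\delta$ small, there are graphical curves $\gamma_2'$, $\gamma_3'$ on $L'$ with the following properties.
\begin{enumerate}
\item The linear interpolation from $\del D_j'$ to $\gamma_j'$ avoids $Z$. Counted with multiplicity, it sweeps out an area of at most $C\Area(L'\setminus Z)$, where $C$ depends only on the type.
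\item The curves $\gamma_2'$, $\gamma_3'$ can be deformed to closed geodesics through graphical curves, in such a way that the three curves never have a tangency or a triple point.
\item The set $Z$ satisfies the conditions of $2$-admissibility and $3$-admissibility with respect to $\gamma_1',\gamma_2',\gamma_3'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=n_1/(n_2n_3)=a_1/(3a_2a_3)$. Each of $a_1,a_2,a_3$ is at most $a_2a_3$. Hence $2a_1+a_2$ and $2a_1+a_3$ are at most $3a_2a_3$, which gives
\begin{equation}\label{eq:margin}
r\le\tfrac13,\qquad \tfrac1{n_2}\le1-2r,\qquad \tfrac1{n_3}\le1-2r .
\end{equation}

\emph{Step 1: a normal form.}
Cut $L$ along $\gamma_1$ and pass to the universal cover, which is a strip $\R\times[-\frac12,\frac12]$ with coordinates $(x,h)$. For $j=2,3$ the lifts of $\gamma_j$ are the arcs
\[
x=y_j+f_j(h),
\]
where the label $y_2$ runs through a coset of $\frac1{n_3}\Z$ and $y_3$ through a coset of $\frac1{n_2}\Z$. Two arcs cross where the function $\rho=f_3-f_2$ takes the value $y_2-y_3$. For a suitable orientation and normalization we have $\rho(h)=rh$.

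Choose $h_0<\frac12$ so that $Z$ and all crossings lie in $\{|h|<h_0\}$. Take $\delta$ so small that the finger lies in $\{|h|>h_0\}$.

Identify $L$ with $L'$ by $\Psi$ in the chart for $\mu\ge0$. This takes $\gamma_1$ to $\gamma_1'$ and $\gamma_2$ to $\del D_2'$. The curve $\del D_3'$ is then obtained from $\gamma_3$ by rotating the orbits in $\{|h|>h_0\}$, according to the change of $\theta^+-\theta^-$ along the finger. By our normalization of $\theta^\pm$, these rotations are by less than two turns, and in total they amount to one full turn.

By Lemma \ref{lem:slide}, the new curves have algebraic intersection number $\pm(n_2n_3-n_1)=\pm(1-r)n_2n_3$. So the total change of $\rho$ across the strip is now $r-1$. After moving $\del D_3'$ in $\{|h|>h_0\}$ by a universally bounded amount, we may assume that, up to smoothing corners,
\begin{itemize}
\item $\rho$ decreases from $\frac{1-r}2$ to $-rh_0$ on $[-\frac12,-h_0]$,
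\item $\rho(h)=rh$ on $[-h_0,h_0]$,
\item $\rho$ decreases from $rh_0$ to $-\frac{1-r}2$ on $[h_0,\frac12]$.
\end{itemize}
If this puts a crossing on $\gamma_1'$, we shift both end values slightly. Step 4 has room for this, because $h_0<\frac12$.

\emph{Step 2: the bigons.}
Two arcs with $|y_2-y_3|<r/2$ now cross three times, and there are $n_1$ such pairs up to deck transformations. All other pairs cross at most once.

A pair which crosses three times bounds two bigons. They meet $\{|h|\le h_0\}$ inside the two triangles of Definition \ref{def:marked} at the middle crossing. By $1$-admissibility one of the two bigons is \emph{free}, meaning that it misses the preimage of $Z$.

Choose a free bigon which is minimal under inclusion. No other arc enters it. Such an arc is disjoint from the side belonging to its own family, so it would enter and leave through the other side and cut off a smaller free bigon. Hence the bigon embeds in $L'\setminus Z$. Push its $\gamma_2$-side across it, keeping the arcs graphical.

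The chosen pair now crosses once. The crossings of all other pairs are unchanged. Since $Z$ was avoided, every pair which still crosses three times still has a free bigon. After $n_1$ such moves we reach curves $\gamma_2'$, $\gamma_3'$ for which each pair of arcs crosses at most once.

Throughout Steps 1 and 2, every lift of a point of $Z$ has stayed on the same side of every arc. So the linear interpolation avoids $Z$. The area it sweeps out is at most the sum of the areas swept out by our moves, and this proves (1).

\emph{Step 3: straightening.}
Use the action-angle coordinates of $\pi'$. Straighten the arcs of $\gamma_2'$ by an isotopy of $L'$ which preserves each orbit and rotates those near $\gamma_1'$ rigidly, and shear the strip to make these arcs vertical. Each arc of $\gamma_3'$ crosses each vertical arc at most once, and always in the same direction. So we can make the arcs of $\gamma_3'$ strictly monotone without moving the crossings or the end points.

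The strictly monotone configurations with these end points form a convex set. The crossing pattern is constant on this set, and the set contains a linear configuration. This proves (2).

\emph{Step 4: admissibility.}
Consider a crossing of $\gamma_1'$ and $\gamma_2'$. Along $\gamma_1'$, let the neighboring points of $\gamma_3'$ to its left and right be at distances $t$ and $t'$. Then $t+t'=1/n_2$. One of the two triangles at this crossing lies along the top of a strip and has base $t$. The other lies along the bottom of the next strip and has base $t'$.

Suppose that $t\le t'$; the other case is symmetric. Let $y_2$, $y_3$ be the labels of the arcs bounding the first triangle. By \eqref{eq:margin},
\[
y_2-y_3=-\tfrac{1-r}2+t\le-\tfrac{1-r}2+\tfrac{1-2r}2=-\tfrac r2 .
\]
A point $(x,h)$ over $Z$ in this triangle would lie to the left of the arc $y_2$ and to the right of the arc $y_3$. The same was then true before Step 2, so that
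\[
y_3+f_3(h)\le x\le y_2+f_2(h).
\]
This gives $rh=\rho(h)\le y_2-y_3\le-r/2$, which contradicts $|h|<h_0$. We have proved $3$-admissibility. Exchanging the roles of $\gamma_2$ and $\gamma_3$ proves $2$-admissibility.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
By Lemma \ref{lem:finger} we can choose $\eps$ and $\delta$ so that $Z\subset L'$ and
\begin{equation}\label{eq:3w}
\Area(L'\setminus Z)+\textstyle\sum_i\Area(D_i')\le3w .
\end{equation}

We first explain how to move the boundary of a graphical disc. Let $(h,x,p,\mu)$ be the action-angle coordinates of $\pi'$ near $L'$, scaled so that $\omega=dp\wedge dh+d\mu\wedge dx$. Near its boundary $x=x(h)$, a graphical disc is given by
\[
x=\del_\mu S,\qquad p=-\del_hS
\]
for a function $S(h,\mu)$ with $S(h,0)=0$. Let $\tilde x(h)$ be another graphical curve in the same class.

Choose a compactly supported function $\kappa$ on $[0,\infty)$, equal to $1$ near $0$, such that $(t\kappa(t))'$ decreases from $1$ to $-\eps'$ and then increases to $0$. Replace $S$ by
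\begin{equation}\label{eq:move}
S+\kappa(|\mu|/\tau)\,\bigl(\mu\tilde x(h)-S\bigr).
\end{equation}
On the level $|\mu|=\tau t$ the new disc has $p=O(\tau)$ and
\[
x=x(h)+(t\kappa)'(t)\,\bigl(\tilde x(h)-x(h)\bigr)+O(\tau),
\]
and these estimates hold with derivatives in $(h,t)$. For small $\eps'$ and $\tau$ the disc is therefore embedded and graphical. Near $L'$ it is half of the conormal bundle of $\tilde x$. As $\tau\to0$ and then $\eps'\to0$, the increase in its area tends to the area swept out by the linear interpolation from $x$ to $\tilde x$.

Apply this to $D_j'$ and $\gamma_j'$ for $j=2,3$, and call the results $D_j''$. By \eqref{eq:3w} and Lemma \ref{lem:bigons}, the configuration $(L',D_1',D_2'',D_3'',Z)$ has the required weight and admissibility. It remains to show that it is a seed of the right type.

Lemma \ref{lem:slide} gives paths $D_j^\lambda$, $\lambda\in[0,1]$, of graphical discs from $D_j'$ to thimbles of $\pi'$. Lemma \ref{lem:bigons}(2) gives paths $\tilde x_j^\lambda$ from $\gamma_j'$ to closed geodesics. The boundary of a thimble can be translated by any real amount, so we may assume that $\tilde x_j^1$ is the boundary graph of $D_j^1$.

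Apply \eqref{eq:move} to $D_j^\lambda$ and $\tilde x_j^\lambda$, with one small $\tau$ for all $\lambda$. This changes nothing at $\lambda=1$. We obtain a path from $(D_1',D_2'',D_3'')$ to the thimbles of a seed for $\pi'$. Along this path the three discs have disjoint interiors and are half conormal bundles near $L'$, and their boundaries have no tangency or triple point.

The motion of the boundaries thus extends to an isotopy of $L'$. Its cotangent lift, cut off away from $L'$, is a Hamiltonian isotopy which follows the discs near $L'$. What remains is a Lagrangian isotopy of disjoint discs in the complement of $L'$, fixed near their boundaries. It is exact because $H^1(D^2,\del D^2)=0$, so it extends to a Hamiltonian isotopy supported away from $L'$. Hence $(L',D_1',D_2'',D_3'')$ is the image of a seed for $\pi'$ under a Hamiltonian diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
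(1) Chanda, Hirschi and Wang \cite{CHW23} obtain infinitely many pairwise non-Hamiltonian isotopic monotone tori in $\CP^n$ as the preimages of the $T_{a,b,c}$ under a symplectic reduction of $\CP^n$ to $\CP^2$. Hamiltonian isotopies lift to $\CP^n$. The level set is compact, so the volume of a preimage is at most a fixed multiple of the area of its image.

(2) For Lagrangian surfaces $L,L'\subset\CP^2$, the average of $\#(L\cap\phi L')$ over $\phi\in PU(3)$ is
\[
3\Area(L)\Area(L')/(4\pi)^2
\]
by \cite{Ho93}. For tori of area less than $47.1$ this number is less than $43$, and the intersection is transverse for almost every $\phi$.
\end{proof}

\section{Pinwheels in the complement of $T_{a,b,c}$}\label{sec:pinwheel}

If $p\in\{a,b,c\}$, the almost toric fibration of type $(a,b,c)$ contains a $(p,q)$-pinwheel over the segment from the corresponding node to the boundary \cite[Section 2.1]{ES18}. This pinwheel misses the central fiber.

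For the converse, suppose that $L=T_{a,b,c}$ is disjoint from a $(p,q)$-pinwheel. Then $L$ is disjoint from a symplectically embedded copy $B$ of $B_{p,q}$ \cite[Section 2.1]{ES18}.

\subsection{The orbifold and its lattice}

Put $V=\CP^2\setminus B$. Replacing $B$ by a cone gives a symplectic orbifold $Y$ with one singular point, of type $\frac1{p^2}(1,pq-1)$ \cite[Section 3.1]{ES18}. Let $\widetilde Y$ be its minimal resolution, with a symplectic form which is K\"ahler near the exceptional curves and is unchanged on $V$. Then $b_1(\widetilde Y)=0$ and $b_2^+(\widetilde Y)=1$. The canonical class $K$ restricts to $-3H$ on $V$.

By \cite[Section 2.4]{ES18} we have $H_1(V)=0$ and $H^2(V;\Z)=\frac1p\Z H$. It follows that $H^2(V;\Z)$ surjects onto $H^2(\del B;\Z)=\Z/p^2$, which is the local class group of the singularity. Every class on $V$ extends to $\widetilde Y$.

The group $M=H^2(V,L;\Z)$ is a lattice in $H^2(\CP^2,L;\Q)$. For $d\in\frac1p\Z$, the set $M_d\subset M$ of classes restricting to $dH$ is a coset of $H^1(L;\Z)=\Z^2$. For $d\in\Z$ it consists of integral classes on $(\CP^2,L)$. With $\beta_i$ as in (F4), put
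\[
N(d)=\#\{m\in M_d\mid m(\beta_i)\ge0\text{ for }i=1,2,3\}.
\]

\subsection{A lattice point inequality}

\begin{prop}\label{prop:lattice}
Let $A\in H^2(\widetilde Y;\Z)$ restrict to $dH$ on $V$, with $d>0$. Suppose that $\omega\cdot(K-A)<0$ and that $k=\frac12A\cdot(A-K)\ge0$. Then $N(d)\ge k+1$.
\end{prop}

\begin{proof}
The Seiberg--Witten invariant of $K-A$ vanishes, since this class has negative area. By the wall-crossing formula \cite{LL95}, the invariant of $A$ is $\pm1$. By Taubes's theorem \cite{Ta96}, for every compatible almost complex structure and any $k$ points there is then a holomorphic curve in class $A$ through these points. The curve may be reducible and have multiple components.

\emph{Step 1: a Laurent polynomial.}
Identify a small Weinstein neighborhood $U\subset V$ of $L$ with $(\C^*)^2$, equipped with the K\"ahler form of the potential
\[
\varphi(z)=\eps\textstyle\sum_j\log(|z_j|+|z_j|^{-1}).
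\]
Here $L$ is the unit torus, and the form extends to a K\"ahler form on $\CP^1\times\CP^1$.

Choose $k$ points in $(\C^*)^2$ on which no nonzero Laurent polynomial with at most $k$ monomials vanishes. This excludes only countably many proper subvarieties. Let $J_\nu$, $\nu=1,2,\dots$, be compatible almost complex structures on $\widetilde Y$ which are standard on an increasing exhaustion of $U$ by compact sets. Near and inside $\del B$ we take them to be the complex structure of the resolved cone. Let $C_\nu$ be a $J_\nu$-curve in class $A$ through the $k$ points.

The curves $C_\nu$ have the same area. By Bishop's compactness theorem, a subsequence converges on $(\C^*)^2$ to a divisor of finite area which passes through the $k$ points. By Bishop's extension theorem \cite{Bi64} and Chow's theorem, it is the divisor of a nonzero Laurent polynomial $P$. By the choice of points, the Newton polygon of $P$ contains at least $k+1$ lattice points.

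For each vertex $e$ of this polygon, choose a torus $L_e=\{|z_j|=r_j\}$ on which the monomial $z^e$ dominates $P$. For large $\nu$ the curve $C_\nu$ misses all these tori. Identifying $L_e$ with $L$ by translation, we get classes $m_e=[C_\nu]\in M_d$.

The difference $m_e-m_{e'}\in H^1(L;\Z)$ records the intersection numbers of $C_\nu$ with cylinders joining $L_e$ to $L_{e'}$. For large $\nu$ these agree with those of the divisor of $P$. By the argument principle, $m_e-m_{e'}=e-e'$ for a suitable identification $H^1(L;\Z)=\Z^2$.

So the $m_e$ are the vertices of an integral translate of the Newton polygon of $P$. By convexity it suffices to prove that $m_e(\beta_i)\ge0$.

\emph{Step 2: positivity.}
Let $\varphi_e$ be a regularized maximum of $\varphi(z)$ and $\frac12\varphi(z_1/r_1,z_2/r_2)+c$, where the constant $c$ is so large that the second function dominates near $L_e$. The first function dominates outside a compact set. So $\varphi_e$ defines a symplectic form $\omega_e$ on $\CP^2$ which equals $\omega$ outside a compact subset of $U$. For large $\nu$ it is compatible with $J_\nu$ on $V$.

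On $U$ the form $\omega_e$ is torus invariant, and its moment map vanishes on $L_e$. Action-angle coordinates therefore give a symplectomorphism
\[
(\CP^2,\omega_e,L_e)\cong(\CP^2,\omega,L)
\]
supported in $U$ and smoothly isotopic to the identity.

Fix a large $\nu$, extend $J_\nu|_V$ over $B$, and stretch the neck along $\del B$. By (F4), for each length of the neck there is a holomorphic disc with boundary on $L_e$ in the class $\beta_i$. Pass to a limit \cite{BEHWZ03}. Its top level compactifies to a possibly reducible holomorphic curve $u$ in $Y$ with boundary on $L_e$ \cite[Section 3.1]{ES18}. Since $B$ is a rational homology ball, $u$ represents $\beta_i$ over $\Q$.

Hence $m_e(\beta_i)$ is the rational intersection number in $Y$ of $u$ with the image of $C_\nu$. A component of $u$ with boundary is not contained in $C_\nu$, so it contributes nonnegatively by positivity of intersections. A closed component is a positive multiple of $H$, so it contributes positively because $d>0$.
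\end{proof}

\subsection{Riemann--Roch}

For coprime $n$, $q$ and for $j\in\Z/n^2$, put
\[
c_{n,q}(j)=\frac1{n^2}\sum_{\xi^{n^2}=1,\ \xi\ne1}(\xi^j-1)\,\Phi(\xi),\qquad
\Phi(\xi)=\frac1{(1-\xi)(1-\xi^{nq-1})}.
\]
Let $D$ be a Weil divisor on a projective surface whose singularities are of type $\frac1{n^2}(1,nq-1)$. The Riemann--Roch formula \cite[Section 8]{Re87} reads
\begin{equation}\label{eq:RR}
\chi(D)=\chi(\mathcal O)+\tfrac12D\cdot(D-K)+\textstyle\sum c_{n,q}(j(D)).
\end{equation}
The sum is over the singular points, and $j$ identifies each local class group with $\Z/n^2$. We apply this formula twice.

First take a projective surface whose only singularity is that of $Y$. The pullback of $\mathcal O(D)$ to the minimal resolution, modulo torsion, is a line bundle with direct image $\mathcal O(D)$ and no higher direct image \cite{Wun88}. Let $E$ be the component of its Chern class in the rational span of the exceptional curves. Comparing \eqref{eq:RR} with Riemann--Roch on the resolution gives
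\[
\tfrac12E\cdot(E-K)=c_{p,q}(j(D)).
\]
Fix one such $E$ for each local class.

In $\widetilde Y$, the extensions of $dH$ realize every exceptional part in the local class of $dH$. So we can apply Proposition \ref{prop:lattice} to $A=dH+E$, whose hypotheses hold for large $d$. This gives
\begin{equation}\label{eq:lower}
N(d)\ge1+\tfrac12d(d+3)+c_{p,q}(j(d))\qquad\text{for all large }d\in\tfrac1p\Z,
\end{equation}
where $j\colon\frac1p\Z\to\Z/p^2$ is a surjective homomorphism.

Next take the weighted projective plane $\CP(a^2,b^2,c^2)$. Its singularities are of type $\frac1{n^2}(1,nq_n-1)$ for $n=a,b,c$. The sheaves $\mathcal O(k)$, $k\ge0$, have no higher cohomology. So the number of monomials of weighted degree $k=abc\,d$ is
\begin{equation}\label{eq:monomials}
h(k)=1+\tfrac12d(d+3)+\textstyle\sum_{n}c_{n,q_n}(j_n(k)),
\end{equation}
where each $j_n\colon\Z\to\Z/n^2$ is a surjective homomorphism.

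\begin{lem}\label{lem:fourier}
Let $n=me$. The function $t\mapsto c_{n,q}(mt)$ on $\Z$ has mean value $-\frac1{12}(1-e^{-2})$. It vanishes if $e=1$, and it has minimal period $ne$ if $e>1$.
\end{lem}

\begin{proof}
Let $\xi_0^{n^2}=1$ and $\xi_0^n\ne1$. Put $X=\xi_0^m$ and $w=\xi_0^{nq}\ne1$. For $\xi^m=X$ we have $\xi^{nq}=w$, and hence
\[
\Phi(\xi)=\frac1{1-w}\Bigl(\frac\xi{1-\xi}+\frac1{1-w/\xi}\Bigr).
\]
Summing over these $\xi$ gives
\begin{equation}\label{eq:coset}
\sum_{\xi^m=X}\Phi(\xi)=\frac{m\,(1-X^{nq})}{(1-w)(1-X)(1-X^{nq-1})}.
\end{equation}

For $m=n$ the right hand side vanishes. This proves the claim for $e=1$. It also shows that the roots with $\xi^n\ne1$ contribute nothing to $\sum\Phi(\xi)$.

For $\xi^n=1$ we have $\Phi(\xi)=|1-\xi|^{-2}$, and the sum of this quantity over the nontrivial $l$-th roots of unity is $(l^2-1)/12$. So the mean value is
\[
-\frac1{n^2}\sum_{\xi^m\ne1}\Phi(\xi)=-\frac{n^2-m^2}{12n^2}.
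\]

Finally let $e>1$, and take for $\xi_0$ a primitive $n^2$-th root of unity. Then $X$ has order $ne$ and $X^{nq}\ne1$. By \eqref{eq:coset}, the coefficient of $X^t$ in the Fourier expansion of our function is nonzero. Since $ne$ is a period, it is the minimal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinwheel}]
For $m\in M_d$, the fractional parts of the numbers $m(\beta_i)$ depend only on $d$ modulo $1$. Let $\vartheta(d)\ge0$ be their sum with weights $a^2,b^2,c^2$. By (F4), the map $m\mapsto(\lfloor m(\beta_i)\rfloor)_i$ injects the set counted by $N(d)$ into the set of exponents of monomials of degree $abc\,d-\vartheta(d)$. So
\[
N(d)\le h\bigl(abc\,d-\vartheta(d)\bigr).
\]
If $\vartheta(d)>0$ for some residue class of $d$, then \eqref{eq:monomials} contradicts \eqref{eq:lower} in the term linear in $d$. Hence $\vartheta=0$. Taking $d=1/p$ shows that $p$ divides $abc$.

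Comparing \eqref{eq:lower} and \eqref{eq:monomials} at $d=t/p$ now gives
\begin{equation}\label{eq:compare}
\textstyle\sum_n c_{n,q_n}\bigl(j_n(\frac{abc}p\,t)\bigr)\ge c_{p,q}\bigl(j(t/p)\bigr).
\end{equation}
This holds for large $t$, and so for all $t\in\Z$ by periodicity.

The numbers $a,b,c$ are pairwise coprime. Thus $p=e_ae_be_c$ with $e_n=\gcd(p,n)$, and $\gcd(abc/p,n^2)=n/e_n$. Up to multiplying $t$ by a unit, the $n$-th term on the left of \eqref{eq:compare} is the function of Lemma \ref{lem:fourier} with $e=e_n$. The right hand side is the case $n=e=p$. Taking mean values, we find
\[
\textstyle\sum_n(1-e_n^{-2})\le1-\prod_ne_n^{-2}.
\]
This is possible only if at most one $e_n$ exceeds $1$, and then equality holds.

So $e_n=p$ for one $n\in\{a,b,c\}$, and the other two terms in \eqref{eq:compare} vanish. The two sides have the same mean value, so they are equal. Their minimal periods are $np$ and $p^2$, and therefore $n=p$.
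\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RP2}]
The ball $B_{2,1}$ is a cotangent disc bundle of $\RP^2$, and all Lagrangian embeddings of $\RP^2$ in $\CP^2$ have Hamiltonian isotopic images \cite[Section 6]{LW12}. So the corollary is the case $p=2$ of Theorem \ref{thm:pinwheel}.
\end{proof}

\section{Upper bound for the Weinstein width}\label{sec:width}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Suppose that the disc bundle of radius $w$ over $L$ embeds. It contains the graph of every closed $1$-form $\alpha$ with $\sup|\alpha|<w$. By \cite[Theorem 2.2]{STV24}, the classes $\beta_i$ of (F4) keep positive area on these graphs. Applying this to $\pm\alpha$ gives
\[
|\langle\alpha,\del\beta_i\rangle|<\omega(\beta_i)=\tfrac{2\pi}3 .
\]
In terms of the stable norm on $H_1(L;\R)$, this says that $\|\del\beta_i\|\le2\pi/(3w)$. So every edge of the triangle in (F4) has norm at most $4\pi/(3w)$.

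Let $v_1$ be a nonzero integral class of least norm, and let $v_2$ have least norm among the classes completing $v_1$ to a basis. Then $\|v_1\|\le\|v_2\|$. Approximating $x/y$ by the nearest integer shows that
\[
\|xv_1+yv_2\|\ge\tfrac12|y|\,\|v_2\|\qquad(x,y\in\Z).
\]
The $y$-coordinates of the three edges are multiples of $a$, $b$ and $c$. They sum to zero and do not all vanish, so one of them has absolute value at least $b$. Hence $\frac12b\,\|v_2\|\le4\pi/(3w)$.

There is a constant $l_0>0$ such that every loop in $\CP^2$ shorter than $l_0$ bounds a disc of symplectic area less than $2\pi/3$ in absolute value. Areas of discs with boundary on $L$ are multiples of $2\pi/3$. So a loop in $L$ shorter than $l_0$ lies in the kernel of the area homomorphism $H_1(L)\to\frac{2\pi}3\Z/2\pi\Z$.

This homomorphism is onto, so $v_1$ and $v_2$ do not both lie in its kernel. On a $2$-torus, the stable norm of an integral class is the least length of a loop representing it. Thus $\|v_2\|\ge l_0$, and
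\[
w\le\frac{8\pi}{3l_0\,b}.
\]
Finally $c<3ab\le3b^2$, so $b\to\infty$ when $a+b+c\to\infty$.
\end{proof}

\section{Discussion and further questions}\label{sec:discussion}

\subsection{Area minimizers}

We have not computed $\mathcal A_g(a,b,c)$, and we do not expect the constant in Theorem \ref{thm:area} to be sharp.

For the Fubini--Study metric and $(a,b,c)\ne(1,1,1)$, the infimum is not attained by a smooth embedded torus. Indeed, the mean curvature form of such a minimizer would be coclosed by stationarity and exact by monotonicity \cite{CGo04}. The torus would then be minimal, and hence a Clifford torus by a recent theorem of Luo, Ma and Yin \cite{LMY26}. On the other hand, Theorem \ref{thm:area} shows that minimizing sequences for all Markov triples can be taken inside one compact set of varifolds.

\begin{ques}
Does $\mathcal A_g(a,b,c)$ take only finitely many values for the Fubini--Study metric? What are the singular Lagrangians which realize these values?
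\end{ques}

\subsection{Other surfaces and intersection numbers}

The finger construction applies to any seed, but Lemma \ref{lem:bigons} uses the Markov equation and the fact that there are only three curves. Proposition \ref{prop:start} also uses a special feature of the Clifford seed, namely that all its crossings can be made into triple points.

\begin{ques}
Do the monotone almost toric fibers of every del Pezzo surface have representatives of uniformly bounded area?
\end{ques}

\begin{ques}
Can the number $42$ in Corollary \ref{cor:area} be replaced by $4$?
\end{ques}

\end{document}
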